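# Taub-NUT Black Holes with Massive Spin-2 Hair at Every Non-Critical Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Taub-NUT black holes with massive spin-2 hair have been found numerically in quadratic gravity. We prove analytically that such black holes exist and cover the whole temperature range. For every nonzero NUT parameter, the lowest stationary, rotationally invariant Lichnerowicz eigenvalue of the Ricci-flat solution is negative and strictly monotone in the temperature, which singles out one critical temperature $T_c$. A connected family of black holes with the same NUT parameter passes through this point and contains a hairy solution at every $T\ne T_c$. In particular, there is no maximal temperature at fixed asymptotic NUT parameter.

*Introduction.*– General Relativity accounts very well for black holes and gravitational waves, but it is not perturbatively renormalizable. Terms quadratic in the curvature cure this, at the cost of a massive spin-2 ghost [1]. In four dimensions every Ricci-flat metric solves the extended theory, so it is natural to ask which other black holes appear.

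Lü, Perkins, Pope and Stelle found a second static family numerically [2]. It meets the Schwarzschild family at the Gross-Perry-Yaffe negative mode [3,4], and the sign of its hair is correlated with its temperature [5]. Goldstein and Jejjala recently gave a computer-assisted existence proof for horizon radii near one particular value [6].

The Taub-NUT metric [7] extends the Schwarzschild metric by a NUT parameter $n$. Its negative mode was computed by Kleihaus, Kunz and Radu in their study of NUT strings [8]. Chen and Liu used such a mode to construct Taub-NUT black holes with spin-2 hair, and followed the branches for $n=0.5$ and $n=1.5$ [9]. Li and Liu added electric charge [10]. These results are numerical and concern bounded ranges of the parameters.

In this paper we prove existence for all $n\neq0$ and all temperatures but one. The framework is Leray-Schauder continuation with a preserved sign condition, in the manner of Rabinowitz [11]. The new ingredients are a form of the field equations that obeys a maximum principle, the monotonicity of the threshold, and a priori bounds for hair of any size.

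*Theory.*– The action is
$$I=\int d^4x\sqrt{-g}\,\big(R-\alpha C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}+\beta R^2\big),\qquad \mu^2=\frac1{2\alpha}>0. \tag{1}$$
We look for solutions with $R=0$. Then $\beta$ drops out and the field equations are
$$\Box R_{\mu\nu}+2R_{\mu\rho\nu\sigma}R^{\rho\sigma}-\tfrac12g_{\mu\nu}R_{\rho\sigma}R^{\rho\sigma}=\mu^2R_{\mu\nu}. \tag{2}$$
We write the metric as
$$ds^2=-h\,(dt+2n\cos\vartheta\,d\phi)^2+\frac{dr^2}{h}+\rho(r)^2d\Omega^2, \tag{3}$$
with $n>0$ without loss of generality. By a black hole we mean that $h$ and $\rho>0$ are smooth on $r\ge0$, that $h>0$ for $r>0$, and that
$$h(0)=0,\qquad h'(0)=2\kappa=4\pi T>0,\qquad h(\infty)=\rho'(\infty)=1 .$$
The horizon $r=0$ is then regular in Eddington coordinates, with the usual Misner strings on the axis. Its area is $\mathcal A=4\pi\rho_0^2$, where $\rho_0=\rho(0)$. Define
$$z=\theta+i\omega=\frac{\rho'}{\rho}+\frac{in}{\rho^2},\qquad w=h|z|^2,\qquad y=\tfrac12h'-h\theta,\qquad D=\rho^2h .$$

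In the natural orthonormal frame the Ricci tensor is diagonal, with eigenvalues
$$R_t=-\frac{(\rho^2h')'}{2\rho^2}-2h\omega^2,\quad R_r=R_t-2h\Big(\frac{\rho''}\rho-\omega^2\Big),\quad R_\vartheta=R_\phi=\frac{1-(h\rho\rho')'}{\rho^2}+2h\omega^2. \tag{4}$$
When $R=0$ we write them as $(-A-q,\,-A+q,\,A,\,A)$, and set $q=hQ/2$ and $p=A-q$. The definition of $Q$ and the condition $R=0$ become
$$\rho''=\frac{n^2}{\rho^3}-\tfrac12Q\rho,\qquad D''=2+QD. \tag{5}$$
The first of these is the same as $z'=-z^2-Q/2$. From (4) we also obtain
$$p=\rho^{-2}+h\omega^2-h'\theta-h\theta^2,\qquad (\rho^4p)'=\rho^4yQ, \tag{6}$$
$$(\rho^4y)'=\rho^4(p+3q-3w),\qquad (y+3h\theta)'=\rho^{-2}+h\omega^2-3h\theta^2. \tag{7}$$
The second equation in (6) holds for any divergence-free tensor of this form.

For any tensor $\psi$ of this form, $|\psi|^2=4A^2+2q^2$ and
$$|\nabla\psi|^2=h(4A'^2+2q'^2)+\frac{2h'^2}{h}q^2+4h\theta^2(2A-q)^2-4h\omega^2(2A+q)^2 .$$
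Varying this expression gives $\Box\psi$. The curvature terms on the left of (2) have $(A,q)$ components $(q^2-8EA,\;4Eq+4Aq)$, where $E=\frac12(q-h'\theta)-h\omega^2$ is the electric Weyl curvature. With $\Delta f=\rho^{-2}(\rho^2hf')'$, equation (2) is therefore
$$\begin{aligned}\Delta A&=(\mu^2+V_1+4q)A-(2w+q)\,q, & V_1&=4h\theta^2-12h\omega^2-4h'\theta,\\ \Delta q&=(\mu^2+V_2-2q-4A)\,q-4wA, & V_2&=h'^2/h+2h'\theta+2w.\end{aligned} \tag{8}$$
The coupling $w$ is positive outside the horizon, which makes a maximum principle available. In terms of $U=\rho^4A$ and $Q$, the two equations read
$$hU''+(h'-6h\theta)U'=(\mu^2-8w)U-\rho^4(2w+q)\,q, \tag{9}$$
$$\mathcal DQ\equiv\frac{(\rho^2h^3Q')'}{\rho^2h^2}=(\mu^2+V_3-6A-4q)Q-8|z|^2A, \tag{10}$$
where $V_3=2h'\theta+2h\theta^2+6h\omega^2$. At the horizon $U'=2\kappa\rho^4Q$ by (6), so (9) gives
$$4\kappa^2Q(0)=\mu^2p(0). \tag{11}$$

If $U$ and its derivatives decay, (10) implies (9). Indeed, the difference of the two sides of (2) is traceless and divergence-free. When its $q$ component vanishes, (6) makes its $A$ component a constant times $\rho^{-4}$. That constant is the residual of (9), which vanishes at infinity.

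*Lichnerowicz Mode.*– In this section and Appendix A we shift $r$ so that the Ricci-flat solution has its standard form,
$$\rho^2=r^2+n^2,\qquad D=r^2-2mr-n^2,\qquad r\ge r_0=\frac1{2\kappa},\qquad m=\frac{r_0^2-n^2}{2r_0}.$$
Linearizing (8) gives $(\Delta_L+\mu^2)\psi=0$, where
$$\Delta_L(A,q)=\big(-\Delta A+V_1A-2wq,\;-\Delta q+V_2q-4wA\big).$$
This operator is symmetric for the norm $\int\rho^2(2A^2+q^2)\,dr$.

**Proposition.** *The lowest eigenvalue $-\mu_c^2$ of this operator is negative and simple. Its eigentensor $\psi_c$ is transverse and has $A,Q,p>0$. At fixed $n$, the function $\mu_c(\kappa)$ has positive derivative and maps $(0,\infty)$ onto $(0,\infty)$.*

The proof is in Appendix A. For given $n$ and $\alpha$ there is thus exactly one $\kappa_c=2\pi T_c$ with $\mu_c(\kappa_c)=\mu$.

*New Taub-NUT Black Hole Solutions.*– Our main result is the following.

**Theorem.** *Let $\alpha>0$ and $n\ne0$, and let $\beta$ be arbitrary. The theory (1) has a connected family of black holes (3) with NUT parameter $n$ and exponentially decaying Ricci tensor, with these properties.*

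1. *Exactly one member is Ricci-flat, namely Taub-NUT at temperature $T_c$.*
2. *On every other member, $A$ and $Q$ vanish nowhere on $r\ge0$ and have the same sign, which we call the sign of the hair.*
3. *The members with positive hair attain every $T<T_c$, and those with negative hair attain every $T>T_c$.*

We prove it in four steps.

**Step 1: a fixed-point problem.** Let $\mathcal X$ be the space of continuous functions on $[0,\infty)$ with finite norm $\sup(1+r)^6|f|$. Take $\hat Q\in\mathcal X$, real numbers $\epsilon,\ell$, and $\kappa>0$, and put $Q=\epsilon\hat Q$. Solve
$$\zeta''=-\tfrac12Q\zeta,\qquad \zeta=r+\ell-in+o(1)\quad(r\to\infty).$$
Since $\mathrm{Im}(\bar\zeta\zeta')=n$, the function $\rho=|\zeta|$ never vanishes. It solves the first equation of (5), and $\zeta'/\zeta=z$. Define $D$ by the second equation of (5), with $D(0)=0$ and $D'(0)=2\kappa\rho_0^2$.

We work on the open set of $(\epsilon,\hat Q,\ell,\kappa)$ where $D>0$ for $r>0$. There we have a scalar-flat metric with $h\to1$, $h'=O(r^{-2})$ and $y\sim-1/r$. Set
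$$\hat p=-\rho^{-4}\!\int_r^\infty\!\rho^4y\hat Q\,dr,\qquad \hat q=\tfrac12h\hat Q,\qquad \hat A=\hat p+\hat q,\qquad e=\lim_{r\to\infty}\rho^4p .$$
By (6), $p=\epsilon\hat p+e\rho^{-4}$. We impose
$$\hat Q=(\mu^2-\mathcal D)^{-1}\big[8|z|^2\hat A-(V_3-6\epsilon\hat A-4\epsilon\hat q)\hat Q\big],\qquad e=0,\qquad \hat Q(0)=1. \tag{12}$$

The inverse is taken on bounded functions regular at $r=0$, and it exists by the maximum principle. The bracket is $O(r^{-8})$, and $(r+r_*)^{-8}$ is a supersolution for large $r_*$. The image and its derivative are therefore $O((1+r)^{-8})$, locally uniformly in the data. By Arzelà-Ascoli, (12) is a fixed-point problem in $(\hat Q,\ell,\kappa)$ for a continuous, locally compact map.

Solutions are smooth up to $r=0$, by repeated use of the integrated form of (10). They satisfy (8)–(11) with a hat on the last factor of each term. In particular $\hat A(0)=\hat p(0)=4\kappa^2/\mu^2>0$. For $\epsilon\neq0$ they are black holes that solve (2) and are not Ricci-flat.

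**Step 2: the sign of the hair is preserved.** Define two sets of solutions of (12):
$$\Sigma_+=\{\epsilon\ge0,\ \hat Q\ge0,\ \hat A\ge0\},\qquad \Sigma_-=\{\epsilon\le0,\ \hat Q\ge0,\ \hat p\ge0\}.$$
Both are closed, and we claim that the inequalities on the functions are strict.

On both sets $\hat A\ge0$, so the strong maximum principle for the second equation of (8) gives $\hat Q>0$. On $\Sigma_+$ the first equation gives $\hat A>0$ in the same way. On $\Sigma_-$, (7) shows that $\rho^4y$ decreases strictly, so $y$ changes sign once. Thus $\rho^4\hat p$ first increases and then decreases to zero, and $\hat p>0$.

The sets $\Sigma_\pm$ are also open among solutions with $\pm\epsilon\ge0$. Near a given solution there is a common radius beyond which $y<0$, $2w+q>0$, and all coefficients in (8) other than $\mu^2$ are small. Strict positivity persists up to that radius by continuity. Beyond it, (8) excludes a negative minimum of $\min(\hat A,\hat q)$. The integral defining $\hat p$ then gives $\hat p\ge0$ there too.

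**Step 3: the starting point has index $\pm1$.** At $\epsilon=0$ we have $e=\rho_0^2(1-2\kappa\ell)$, so $e=0$ selects Taub-NUT with $r_0=\ell$. A nonnegative eigentensor must be the ground state. Hence each of $\Sigma_\pm$ has exactly one point with $\epsilon=0$, given by $\kappa=\kappa_c$ and $\psi_c$.

Let $(\delta\hat Q,\delta\ell,\delta\kappa)$ solve the linearization of (12) at this point, with $\epsilon=0$ fixed. The condition $\delta e=0$ keeps the metric in the Taub-NUT family. Let $\hat Q_\kappa$ be the ground state normalized by $\hat Q_\kappa(0)=1$. Through the formula for $\hat p$, the function $\delta\hat Q-\delta\kappa\,\partial_\kappa\hat Q_\kappa$ defines a transverse traceless tensor $\psi_1$ with
$$(\Delta_L+\mu^2)\psi_1=\delta\kappa\,\frac{d\mu_c^2}{d\kappa}\,\psi_c .$$
The $q$ component of this equation is direct, and the $A$ component follows by the argument after (11).

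Pairing with $\psi_c$ and using the Proposition gives $\delta\kappa=0$, and hence $\delta\ell=0$. Simplicity of the eigenvalue and $\delta\hat Q(0)=0$ then give $\delta\hat Q=0$. The point is nondegenerate, so its Leray-Schauder index is $\pm1$.

**Step 4: continuation.** Let $\mathcal C_\pm$ be the component of the starting point in $\Sigma_\pm$, and suppose it is compact. By Step 2 and local compactness, it lies in a compact subset of $\Sigma_\pm$ that is open among solutions with $\pm\epsilon\ge0$. By homotopy invariance [11], the degree around the slices of this subset does not depend on $\epsilon$. But this degree is $\pm1$ at $\epsilon=0$ and zero for large $|\epsilon|$. So neither component is compact.

We now use the following estimates, proved in Appendix B.

**Lemma.** *The surface gravity $\kappa$ is bounded above on $\Sigma_+$ and bounded away from zero on $\Sigma_-$. For $0<\kappa_1<\kappa_2$, the subsets of $\Sigma_\pm$ with $\kappa_1\le\kappa\le\kappa_2$ are compact, and their Ricci tensors decay exponentially.*

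It follows that $\inf\kappa=0$ on $\mathcal C_+$ and $\sup\kappa=\infty$ on $\mathcal C_-$. Both sets are connected and contain the point with $\kappa=\kappa_c$. Their union is the required family. ∎

We turn to the thermodynamic quantities. Define the mass parameter by $h=1-2m/\rho+\dots$. Equation (5) gives $(D'^2-4D)'=2QDD'$. At infinity $e=0$ gives $D'^2-4D\to4(m^2+n^2)$, so
$$4(m^2+n^2)-T^2\mathcal A^2=2\int_0^\infty QDD'\,dr. \tag{13}$$
Appendix B shows that $D'>0$. The Ricci-flat relation $\sqrt{m^2+n^2}=T\mathcal A/2$ therefore becomes a strict inequality, whose direction is the sign of the hair.

Appendix B also shows that a black hole with negative hair has a larger area than Taub-NUT at the same $(n,T)$. Moreover $T/C\le\mathcal A\le CT^2$ on this branch, with $C=C(n,\alpha)$. Its area diverges as $T\to\infty$, whereas the Ricci-flat area tends to $4\pi n^2$.

Ref. [9] reports a maximal temperature along its numerical curves, but it fixes the scale of $t$ at the horizon. If $h$ then tends to $h_\infty$, the quantities measured at infinity are $n\sqrt{h_\infty}$ and $T/\sqrt{h_\infty}$. Those curves need not have constant asymptotic NUT parameter, so they do not conflict with the Theorem.

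*Conclusion.*– Every Ricci-flat Taub-NUT black hole with $n\ne0$ and $T\neq T_c$ has a hairy partner in quadratic gravity with the same NUT parameter and temperature. At fixed $n$, these partners can be chosen in one connected family that reaches arbitrarily low and arbitrarily high temperatures.

We have not shown that the family is a single smooth curve, or that the partner is unique. Stability, and the definition of a thermodynamic mass and NUT charge for the hairy solutions, also remain open.

## Appendix A: Analysis of the Lichnerowicz mode

**Ground state.** On Taub-NUT, $w=h/\rho^2$ and $\theta=r/\rho^2$. We define $\Delta_L$ by its quadratic form. The potentials are bounded below and vanish at infinity, so the negative spectrum is discrete.

As a trial tensor we take $(A,q)=(\rho^{-4},0)$, which has the form of a Maxwell stress tensor. Test tensors built from harmonic 2-forms were used in Riemannian signature in [12]. The linear part of (9) with $U=1$ gives
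$$\mu_c^2\ge8\int_{r_0}^\infty h\rho^{-8}dr\Big/\int_{r_0}^\infty\rho^{-6}dr>0. \tag{A1}$$

The off-diagonal potential is strictly negative. By the usual Perron-Frobenius argument, the ground state is simple and has $A,q>0$ for $r>r_0$. It decays exponentially and, being simple and isolated, depends smoothly on $\kappa$. Finite energy selects the solutions with $A$ and $Q$ regular at the horizon.

The divergence of $\psi_c$ is a radial, hence closed, one-form $\xi$. On a Ricci-flat background it obeys $\Box\xi=\mu_c^2\xi$. The scalar $f=\nabla\cdot\xi$ obeys the same equation and vanishes by the maximum principle. Then $\mu_c^2\xi=df=0$, so $\psi_c$ is transverse.

Thus (6) and (11) hold for $\psi_c$. If $Q$ vanished at the horizon, so would $p$, and the mode would vanish identically. The argument of Step 2 now gives $p>0$, that is, $q<A$.

Write $\lambda=\mu_c^2$. At the maximum of $U$, the linear part of (9) gives $\lambda\le10\max w$. Since $h\le1+n^2/r_0^2$, we have $w\le r_0^{-2}$ and $\lambda\le40\kappa^2$. Hence $\lambda\to0$ as $\kappa\to0$. As $\kappa\to\infty$, we have $r_0\to0$ and $h\to\infty$ pointwise, so (A1) gives $\lambda\to\infty$.

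**Monotonicity.** The eigenvalue equations are
$$hU''+(h'-6h\theta)U'+8wU+\rho^2h^2Q=\lambda U,\qquad \mathcal DQ-V_3Q+8\rho^{-6}U=\lambda Q .$$
They are symmetric for the weights $8\rho^{-6}$ and $\rho^2h^2$. Raising $\kappa$ lowers $m$, so let $\delta=-\frac12\partial_m$ at fixed $r$. Then $\delta h=gh$, with $g=r/D$ and $hg'=-1/D$. At fixed $(U,Q)$, the two left sides vary by
$$g(\lambda U+\rho^2h^2Q)-U'/D,\qquad g(\lambda Q-8\rho^{-6}U)-(3Q'-2\theta Q)/D .$$
Pair these with the eigenfunction. The cross terms cancel, and all horizon boundary terms carry a factor of $h$. We find
$$\delta\lambda\int(8\rho^{-6}U^2+\rho^2h^2Q^2)\,dr=\int\frac{8U(\lambda rU-U')}{\rho^6D}\,dr+\int\big(\lambda rh+2h\theta+\tfrac32h'\big)Q^2dr .$$
The first equation of (6), applied to the background, gives $h'>-h\theta$. The last integral is therefore positive, and it remains to prove $v\equiv U'/U\le\lambda r$.

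The function $v$ satisfies
$$h(v'+v^2)+(h'-6h\theta)v=\lambda-(8+2q/A)w,\qquad 0\le q/A\le1 .$$
Put $\sigma=h(v-\lambda r)$ and $\tau=\lambda r^2$. Using $(rh)'=1+2n^2w$, we obtain
$$\sigma'+(v+\lambda r-6\theta)\sigma\le-w\,\Pi,\qquad \Pi=(\tau-2)(\tau-4)+\lambda n^2(\tau+2).$$

Suppose $\sigma>0$ somewhere. Since $\sigma(r_0)=0$, an integrating factor shows that there is a point where $\sigma>0$ and $\Pi<0$. At that point $\tau>2$ and $\lambda n^2<1/4$. Hence $r^2>2n^2$ and $v>2/r$ there. At any later point with $v=2/r$ we would have
$$h\,(v-2/r)'\ge\frac{\tau-2+2w(r^2-2n^2)}{r^2}>0 .$$
So $v>2/r$ persists to infinity, contradicting the decay of $U$. This proves $d\lambda/d\kappa>0$. ∎

## Appendix B: A priori estimates

Fix $n$, $\mu$ and $\kappa_1>0$, and consider points of $\Sigma_\pm$ with $\kappa\ge\kappa_1$. Constants $C$ depend only on these three numbers, and on $\kappa_2$ once $\kappa\le\kappa_2$ is assumed. We aim at the bounds
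$$\rho_0+|\rho'(0)|+\int_0^\infty(1+r)|Q|\,dr\le C,\qquad \rho\ge\frac{1+r}C,\qquad D\ge\frac{r(1+r)}C. \tag{B1}$$

We use $x=\int_r^\infty\rho^{-2}dr$, the conformal radial coordinate of [13], and set $L=x(0)$. The angle $\chi=\arg z\in(0,\pi)$ obeys
$$(\chi-nx)'=\frac{Q\omega}{2|z|^2},\qquad \cot\chi(0)=\frac{1-\rho_0^2p(0)}{2n\kappa}.$$
Both $\chi$ and $x$ vanish at infinity, and $p(0)$ has the sign of $Q$. Therefore
$$nL\ge\arctan(2n\kappa)\ \text{ on }\Sigma_+,\qquad nL\le\arctan(2n\kappa)\ \text{ on }\Sigma_-. \tag{B2}$$

**1. The horizon.** Equation (10) forms a closed system with
$$z'=-z^2-Q/2,\qquad h''=2p+2hQ-4h\omega^2-2\theta h',\qquad p'=-4\theta p+yQ .$$
Let $\Lambda=\mu^2+\kappa|z(0)|$. The system keeps its form when $r$, $h$, $z$, $Q$ and $(p,\mu^2)$ are measured in units of $\kappa/\Lambda$, $\kappa^2/\Lambda$, $\Lambda/\kappa$, $\Lambda^2/\kappa^2$ and $\Lambda$ respectively. In these units
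$$h'(0)=2,\qquad \mu^2+|z(0)|=1,\qquad p(0)=\frac{\omega(0)}{n\kappa}-2\theta(0),\qquad Q(0)=\tfrac14\mu^2p(0),$$
where $n\kappa\ge n\kappa_1$ keeps its original value. All the data are bounded. The operator $h^{-3}\int_0^rh^2$ is bounded near $r=0$, so Picard iteration gives uniform $C^1$ bounds on a uniform interval.

The same holds for the hatted fields, renormalized so that $\hat p(0)=1$. For them the right side of (10) is $-8+O(\mu^2+r)$, so
$$\hat Q=\tfrac14\mu^2-\tfrac43r+O(\mu^2r+r^2).$$
If the rescaled $\mu$ were small, this would be negative at $r=\mu^2$, contrary to $\hat Q>0$. Hence $\Lambda\le C$ in the original units.

In particular $\kappa\omega(0)\le C$, that is,
$$\kappa\le C\rho_0^2. \tag{B3}$$
There is also a collar $0\le r\le\kappa/C$ on which
$$\tfrac12\rho_0\le\rho\le2\rho_0,\qquad \kappa r\le h\le3\kappa r,\qquad \kappa|z|+\kappa^2|Q|+h\omega^2\le C. \tag{B4}$$
Its proper width is at least a fixed $s_1>0$.

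**2. Negative hair.** Here $p,Q\le0$. By (6), $\rho'(0)\ge1/(2\kappa\rho_0)$, and by (5), $\rho'$ increases to $1$. Hence $\rho_0\ge1/(2\kappa)$ and $0<\theta\le1/\rho$.

Next, $(\rho^2|z|^2)'=\rho\rho'|Q|$ and $\rho^2|z|^2\to1$. This gives
$$\int\rho\rho'|Q|\,dr\le1,\qquad \rho_0^2\ge n^2+\frac1{4\kappa^2}.$$
The second inequality is strict for $\epsilon<0$, which is the area comparison stated in the text. Equation (6) also gives $(\rho h)'\rho'\ge1$. Therefore $D'>0$, $D\ge r\rho$ and $y>-3h\theta/2$.

By (7), $y\le\kappa$. Since $(h/\rho^2)'=2y/\rho^2$, we get $h/\rho^2\le2\kappa(L-x)$ and so $\int h\omega^2dr\le\kappa n^2L^2$. Integrating the second equation of (7) and using (B2),
$$3\int_0^\infty w\,dr=\kappa+L+4\int_0^\infty h\omega^2dr\le(3+\pi^2)\kappa<13\kappa .$$
Now $w'=2y|z|^2-2\theta q\ge-3\theta w$, so
$$w(r)\le3\int_r^\infty\theta w\,dr\le\frac{13\kappa}{\rho(r)} .$$

Since $q\le0$ and $\hat q\le\hat A$, the right side of the hatted equation (9) is at least $(\mu^2-10w)\hat U$. At the maximum of $\hat U$, which may be at the horizon, the left side is nonpositive. Thus
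$$\mu^2\le\frac{130\kappa}{\rho_0}\le260\kappa^2. \tag{B5}$$

This argument did not use $\kappa\ge\kappa_1$, so $\kappa$ is bounded away from zero on all of $\Sigma_-$. Together with (B3), it gives $T/C\le\mathcal A\le CT^2$. If $\kappa\le\kappa_2$, then $\rho_0\le C$ and $\rho'\ge1/C$, and (B1) follows.

**3. Positive hair.** Here $D''\ge2$, so $D'>0$ and $D\ge r^2+2\kappa\rho_0^2r$. Outside the collar, (B3) and (B4) give
$$D\ge\kappa^2\rho_0^2/C\ge1/C. \tag{B6}$$

Let a dot denote the derivative with respect to proper distance $s$, and put
$$a=\frac{h'}{2\sqrt h},\qquad b=\sqrt h\,\theta,\qquad X=h\omega^2,\qquad \eta=\frac{d}{ds}\log\hat U .$$
Equations (9) and (7) give
$$\dot\eta\le\mu^2-8b^2-8X-\eta^2-(a-6b)\eta,\qquad \dot a+2\dot b=\rho^{-2}+X-a^2-2ab-3b^2 .$$
The combination $F=\eta+4a+8b$ therefore obeys
$$\dot F\le\mu^2+4\rho^{-2}-4X-\big(\eta+\tfrac a2-3b\big)^2-11\big(b+\tfrac a2\big)^2-a^2. \tag{B7}$$
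The three squares control $\eta^2+a^2+b^2$, and hence $F^2$.

Let $\rho_*=\min\rho$ and $d=\min(s_1/2,\rho_*)$, and take a point $s_0$ outside the collar. Multiply (B7) by the square of a cutoff supported in $|s-s_0|<2d$ and integrate by parts. Absorbing the term linear in $F$, we get
$$\int_{|s-s_0|\le d}(X+a^2+b^2)\,ds\le C/d .$$
Since $\dot X=2(a-2b)X$, the oscillation of $\log X$ on this interval is bounded. So outside the collar
$$\frac{n^2D}{\rho^6}=X\le C(1+\rho_*^{-2}).$$

If the minimum of $\rho$ lies outside the collar, this and (B6) give $1\le C(\rho_*^6+\rho_*^4)$. If it lies inside, then $\rho_*\ge\rho_0/2$ and (B3) applies. In either case
$$\rho\ge1/C,\qquad D\le C\rho^6\qquad\text{everywhere}. \tag{B8}$$

By (B2), the point $r=r_2$ with $nx=\arctan(2n\kappa_1)$ lies in $r\ge0$. The function $u=1/\rho$ satisfies
$$u_{xx}+n^2u=\tfrac12\rho^3Q\ge0,\qquad u=0,\ \ u_x=\rho'=1\ \text{ at }x=0 .$$
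Hence $u/\sin nx$ increases with $x$ from the value $1/n$. With (B8), this shows that $\rho$ is comparable to $1/x$ for $r\ge r_2$. In particular $\rho(r_2)\le C$ and $r_2^2\le D(r_2)\le C$.

If $r_2$ lies in the collar, then $\rho_0\le C$ by (B4). Otherwise the same follows from (B6). Now (B3) gives $\kappa\le C$, so $\kappa$ is bounded above on $\Sigma_+$.

Integrating $dr=-\rho^2dx$ shows that $\rho$ is comparable to $1+r$ for $r\ge r_2$. By convexity, $D'(r_2)\le D(r_2+1)\le C$, so (5) gives $\int_0^{r_2}QD\,dr\le C$. With (B4) and $D\ge r^2$, this gives $\int_0^{r_2}Q\,dr\le C$. Gronwall's inequality for $\zeta$ then gives $|\rho'(r_2)|\le C$. Finally,
$$\tfrac12\int_{r_2}^\infty\rho Q\cos nx\,dr=\big[u_x\cos nx+nu\sin nx\big]_{x=0}^{x=x(r_2)}\le C,$$
and $\cos nx$ is bounded below on this range. This proves (B1).

**4. Compactness.** Assume $\kappa\le\kappa_2$. By (B1) and Gronwall's inequality, $|\zeta'|\le C$ and $|D'|\le C(1+r)$. Thus $\rho$ is comparable to $1+r$, $h$ is comparable to $r/(1+r)$, and $|z|+|h'|\le C/(1+r)$. It follows that $p$, $w$, $V_1$ and $V_2$ are uniformly $O(r^{-2})$ for $r\ge1$.

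The amplitude $\epsilon=Q(0)$ is bounded by (B4). The hatted equations (6) and (10) are linear, with bounded initial data and with coefficients controlled by (B1). Their integrated form bounds $\hat Q$, $\hat Q'$ and $\hat p$ on each finite interval.

On a unit interval $J\subset[r_*,\infty)$ we have $\int_J|q|\le C/r_*$. The second equation of (8) gives
$$\sup_J|q|\le C\int_J(|q|+|\Delta q|)\,dr\le\frac C{r_*}\Big(1+\sup_J|q|\Big).$$
So $q\to0$ uniformly at infinity. Beyond a uniform radius, (8) therefore yields
$$\Delta(\hat A+\hat q)\ge\tfrac12\mu^2(\hat A+\hat q).$$
Comparison with $Ce^{-\gamma r}$, for a small fixed $\gamma>0$, gives uniform exponential decay.

The functions $\hat Q$ are thus precompact in $\mathcal X$. The parameter $\ell$ is bounded, because $\zeta(0)=\ell-in-\frac12\int_0^\infty rQ\zeta\,dr$. By (B1), every limit has $D>0$ for $r>0$, so it solves (12) and belongs to $\Sigma_\pm$. This proves the Lemma. ∎

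## References

[1] K. S. Stelle, Phys. Rev. D **16**, 953 (1977).

[2] H. Lü, A. Perkins, C. N. Pope and K. S. Stelle, Phys. Rev. Lett. **114**, 171601 (2015).

[3] D. J. Gross, M. J. Perry and L. G. Yaffe, Phys. Rev. D **25**, 330 (1982).

[4] H. Lü, A. Perkins, C. N. Pope and K. S. Stelle, Phys. Rev. D **96**, 046006 (2017).

[5] A. Bonanno and S. Silveravalle, Phys. Rev. D **99**, 101501 (2019).

[6] K. Goldstein and V. Jejjala, *A computer assisted existence proof for a non-Schwarzschild black hole in Einstein-Weyl gravity*, arXiv:2609.21797.

[7] A. H. Taub, Ann. Math. **53**, 472 (1951); E. Newman, L. Tamburino and T. Unti, J. Math. Phys. **4**, 915 (1963).

[8] B. Kleihaus, J. Kunz and E. Radu, *The Gregory-Laflamme instability and non-uniform generalizations of NUT strings*, arXiv:1310.8596.

[9] Y.-Q. Chen and H.-S. Liu, *New Taub-NUT Black Holes with Massive Spin-2 Hair*, arXiv:2406.03692.

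[10] Z. Li and H.-S. Liu, *Charged Taub-NUT type Black Holes in Einstein-Weyl-Maxwell Theory*, arXiv:2508.01790.

[11] J. Leray and J. Schauder, Ann. Sci. École Norm. Sup. **51**, 45 (1934); P. H. Rabinowitz, J. Funct. Anal. **7**, 487 (1971).

[12] O. Biquard and T. Ozuch, *Instability of conformally Kähler, Einstein metrics*, arXiv:2310.10109.

[13] J. Podolský, R. Švarc, V. Pravda and A. Pravdová, Phys. Rev. D **98**, 021502 (2018).
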